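\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mk}[1]{\mathfrak{#1}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

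\title{Canonical thresholds and Hilbert schemes of points on surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a normal surface in a smooth complex threefold, and let $c$ be its canonical threshold at a singular point. We prove that the Hilbert scheme of length $n$ subschemes of $S$ supported at that point has dimension at least $n/c-O(\sqrt n)$. Hence, if $c<1/2$, then $\Hilb^n(S)$ is reducible for large $n$, and $S$ contains finite schemes that cannot be smoothed even in the threefold. In particular, reducibility occurs for hypersurface singularities of multiplicity three and four, two cases left open by Graffeo and Lella. We also show that the coefficient $1/c$ and the value $1/2$ are sharp, by comparison with Quot schemes of rational double points.
\end{abstract}

\section{Introduction}
The Hilbert scheme of $n$ points on a smooth surface is irreducible of dimension $2n$ by Fogarty's theorem \cite{Fog}, and the subschemes supported at a fixed point form a family of dimension $n-1$ \cite{Bri}. On a smooth threefold, Iarrobino \cite{Iar72} found families too large to consist of limits of distinct points. Singular surfaces in a smooth threefold lie between these two cases, and both kinds of behaviour are known for them.

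For mild singularities, Zheng \cite{Zhe} and Craw, Gammelgaard, Gyenge, and Szendr\H{o}i \cite{CGGS1} showed that $\Hilb^n(S)$ is irreducible when $S$ has only rational double points. Jelisiejew \cite[Problem XII]{JelOpen} asks whether every other normal singularity leads to reducibility.

For high multiplicity, Mir\'o-Roig and Pons-Llopis \cite{MP} obtained reducible Hilbert schemes on cones of degree at least five. Graffeo and Lella \cite[Theorem C]{GL} proved that $\Hilb^n(S)$ is reducible for $n\ge 22$ whenever $S\subset\A^3$ has a point of multiplicity at least five. They pose the problem of characterising the hypersurfaces with reducible Hilbert schemes, and note that it is open in multiplicities four and three, and for certain double points.

We study this problem through a finer invariant than the multiplicity. Let $f\in\C[[x,y,z]]$ define an isolated singularity, and set
\begin{align*}
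\delta_n(f)&:=\dim\,\{\text{ideals of colength $n$ in }\C[[x,y,z]]/(f)\},\\
\ct(f)&:=\sup\{c\mid \text{the pair $(\C^3,\,c\cdot\{f=0\})$ is canonical near $0$}\}.
\end{align*}
Our results compare these two invariants from both sides.

\vspace{0.5em}
\noindent\textbf{1. A lower bound by the canonical threshold.}
The main result holds for every isolated hypersurface singularity of dimension two.

\begin{theorem}[Theorem \ref{thm:main}]
There is a constant $C$, depending on $f$, such that
\[
\delta_n(f)\ \ge\ \frac{n}{\ct(f)}-C\sqrt n\qquad\text{for all }n\ge 1.
\]
If a normal surface $S$ has a point with local equation $f$ and $\ct(f)<1/2$, then $\Hilb^n(S)$ is reducible, of dimension greater than $2n$, for all large $n$.
\end{theorem}

A point of multiplicity $\mu$ has $\ct(f)\le 2/\mu$, so the theorem covers $\mu\ge5$. It also covers many triple and quadruple points. For instance, the surfaces
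\[
x^7+y^7+z^4=0\qquad\text{and}\qquad x^9+y^9+z^3=0
\]
have reducible Hilbert schemes for $n\ge46$ and $n\ge78$, respectively (Example \ref{ex:explicit}). The excess dimension is large enough to be detected in the ambient threefold.

\begin{theorem}[Theorem \ref{thm:nonsmoothable}]
If $\ct(f)<1/2$, then $\{f=0\}$ contains finite subschemes that are not smoothable in $\A^3$. In particular, the ideal of a non-smoothable fat point in $\A^3$ can contain an element of order three.
\end{theorem}

For comparison, the ideals in Iarrobino's examples \cite{Iar72,Iar84} have order at least six.

\vspace{0.5em}
\noindent\textbf{2. Upper bounds and sharpness.}
By a theorem of Kawakita \cite{Kaw}, $\ct(f)$ is computed by a weighted blow-up with weights $(1,a,b)$, where $a$ and $b$ are coprime. Thus $\ct(f)<1/2$ means that $f$ has weighted order greater than $2(a+b)$ for some such weights and coordinates. Our bound is sharp for every choice of $a$ and $b$.

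\begin{theorem}[Theorem \ref{thm:sharp}]
Let $f$ be a very general polynomial of large degree and of weighted order $d\ge a+b$ for the weights $(1,a,b)$. Then $\delta_n(f)\le 2n$ for all $n$ if and only if $d\le 2(a+b)$. If $a+b$ divides $d$, then $\lim_n\delta_n(f)/n=1/\ct(f)$.
\end{theorem}

We also prove $\delta_n(f)\le 2n$ under a condition on a single hyperplane section (Theorem \ref{thm:section}). For suspensions of plane curves, the lower and upper bounds then meet.

\begin{theorem}[Corollary \ref{cor:suspension}]
Let $f=x^r+g(y,z)$, where $r\ge21$ and $g$ is a reduced plane curve singularity. If $g$ is parabolic, assume that its modulus is very general. Then $\delta_n(f)\le2n$ for all $n$ if and only if $\ct(f)\ge1/2$, if and only if $g$ is simple, parabolic, or hyperbolic.
\end{theorem}

These results do not give the full characterisation asked for in \cite{GL}. When $\ct(f)\ge1/2$, we do not prove irreducibility, and we obtain the dimension $2n$ only in the cases treated in Section \ref{sec:upper}.

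\vspace{1em}
Section \ref{sec:prelim} collects the facts we need on punctual Hilbert schemes and canonical thresholds. In Section \ref{sec:lower}, we estimate the dimension of families of filtered ideals and prove the main theorem. In Section \ref{sec:upper}, we prove the upper bounds and compare our methods with earlier ones.

\paragraph{Convention}
We work over $\C$. Surfaces are irreducible and quasi-projective. We write $\OO:=\C[[x,y,z]]$, with maximal ideal $\mk m$. An \emph{isolated singularity} is an element $f\in\mk m^2$ such that $(f,f_x,f_y,f_z)$ has finite colength.

For a complete local $\C$-algebra $R$ with residue field $\C$, we denote by $\Hilb^n(R)$ the projective scheme of ideals of colength $n$, and by $\Quot^n_R(R^{\oplus m})$ that of submodules of colength $n$ in $R^{\oplus m}$. We set $\delta_n(f):=\dim\Hilb^n(\OO/(f))$ for every $f\in\mk m$, isolated or not. An ideal of colength $n$ contains $\mk m^n$, so $\delta_n(f)$ depends only on $f$ modulo $\mk m^n$.

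A property holds at a \emph{very general} point if it holds outside a countable union of proper closed subsets.

\section{Preliminaries}\label{sec:prelim}
\subsection{Punctual Hilbert schemes of hypersurfaces}
The following standard lemma reduces our questions to the singular points.

\begin{lemma}\label{lem:global}
Let $S$ be a normal surface, and let $R_1,\dots,R_s$ be the complete local rings at its singular points.
\begin{enumerate}
\item We have
\[
\dim\Hilb^n(S)=2n+\max_{n_1+\dots+n_s\le n}\ \sum_i\bigl(\dim\Hilb^{n_i}(R_i)-2n_i\bigr).
\]
\item If $\dim\Hilb^k(R_i)\ge2k$ for some $i$ and some $k\ge1$, then $\Hilb^n(S)$ is reducible for all $n\ge k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Stratify $\Hilb^n(S)$ by the lengths $n_i\ge 0$ at the singular points. Each stratum is the bijective image of the product of the $\Hilb^{n_i}(R_i)$ with the Hilbert scheme of $n-\sum n_i$ points on the smooth locus. Fogarty's theorem gives (i).

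The stratum with all $n_i=0$ is open and irreducible of dimension $2n$. If it were dense, all other strata would have dimension less than $2n$. This gives (ii).
\end{proof}

In particular, a normal surface with hypersurface singularities satisfies $\dim\Hilb^n(S)=2n$ for all $n$ if and only if $\delta_n(f)\le2n$ for all $n$ and for each local equation $f$.

\begin{lemma}\label{lem:semicontinuity}
Let $(f_t)_{t\in T}$ be a family in $\mk m$ whose coefficients are regular functions on an irreducible variety $T$, and let $t_0\in T$. Then a very general $t$ satisfies $\delta_n(f_t)\le\delta_n(f_{t_0})$ for all $n$. The same holds for quotients of a power series ring in any number of variables by several such equations.
\end{lemma}

\begin{proof}
The set $\{(t,I)\mid f_t\in I\}$ is closed in $T\times\Hilb^n(\OO)$, hence projective over $T$. Its fibre dimension is therefore upper semicontinuous on $T$. The general case is identical.
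\end{proof}

\subsection{Canonical thresholds on smooth threefolds}
Let $a,b$ be coprime positive integers, and give $x,y,z$ the weights $1,a,b$. We write $\ord_{a,b}f$ for the weighted order of $f$. The exceptional divisor of the weighted blow-up has discrepancy $a+b$, so
\begin{equation}\label{eqn:ct}
\ct(f)\le\frac{a+b}{\ord_{a,b}f}.
\end{equation}

\begin{theorem}[{\cite{Kaw}; see \cite[\S2]{Ste}}]\label{thm:Kawakita}
For an isolated singularity $f$, there are coordinates $x,y,z$ and coprime positive integers $a,b$ for which equality holds in \eqref{eqn:ct}.
\end{theorem}

Indeed, $f$ is algebraic in suitable coordinates by finite determinacy. If $\ct(f)=1$, then $f$ has multiplicity two, and we take $a=b=1$. If $\ct(f)<1$, the minimal model program shows that the threshold is computed by an extremal divisorial contraction whose centre is the singular point. Kawakita proved that every such contraction to a smooth point of a threefold is a weighted blow-up of the above form.

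\section{A lower bound by the canonical threshold}\label{sec:lower}
Fix coprime positive integers $a,b$, and set $N:=a+b$. Let $P=\bigoplus_jP_j$ be the polynomial ring $\C[x,y,z]$ graded by the weights $(1,a,b)$. For a quotient ring $A$ of $\OO$, let $A_{\ge j}$ be the image of the ideal of series of weighted order at least $j$. Define
\[
\gr A:=\bigoplus_jA_{\ge j}/A_{\ge j+1},\qquad h_A(j):=\dim(\gr A)_j.
\]
Thus $\gr A$ is a graded quotient of $P$, and $h_A(j)=0$ for $j<0$. We also fix a nonzero $f\in\mk m$, put $d:=\ord_{a,b}f$, and write $f=f_d+f_{d+1}+\cdots$ with $f_j\in P_j$.

\subsection{Families of filtered ideals}
For a finitely supported function $h\colon\Z\to\Z$, put $c_m:=\sum_jh(j)h(j+m)$ and
\begin{equation}\label{eqn:q}
\begin{split}
q(h)&:=c_a+c_b-c_0-c_{a+b}\\
&\phantom{:}=\sum_{j\in\Z}\bigl(h(j-a)-h(j)\bigr)\bigl(h(j)-h(j+b)\bigr).
\end{split}
\end{equation}
The next proposition shows that any one ideal moves in a family whose dimension is bounded below in terms of its Hilbert function.

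\begin{proposition}\label{prop:count}
Let $I\subset\OO$ be an ideal of colength $n\ge1$ containing $f$, and put $h:=h_{\OO/I}$. Then
\[
\delta_n(f)\ \ge\ q(h)+\sum_{j<d}h(j).
\]
\end{proposition}

\begin{proof}
Regard $V:=\OO/I$ as a filtered vector space with the distinguished vector $1$, and set
\[
E_m:=\{\phi\in\End_\C V\mid\phi(V_{\ge j})\subset V_{\ge j+m}\text{ for all }j\}.
\]
Then $E_m/E_{m+1}$ is the space $\End_m(\gr V)$ of linear endomorphisms of degree $m$, which has dimension $c_m$. Put
\[
L^1:=E_1\oplus E_a\oplus E_b,\quad L^2:=E_{a+b}\oplus E_{b+1}\oplus E_{a+1},\quad L^3:=E_{a+b+1}.
\]
For $\xi=(X,Y,Z)\in L^1$, define $\sigma(\xi)\in L^2$ and a linear map $\beta_\xi\colon L^2\to L^3$ by
\begin{align*}
\sigma(\xi)&:=([Y,Z],[Z,X],[X,Y]),\\
\beta_\xi(\phi_1,\phi_2,\phi_3)&:=[X,\phi_1]+[Y,\phi_2]+[Z,\phi_3].
\end{align*}
The Jacobi identity gives $\beta_\xi(\sigma(\xi))=0$. Let $\xi_0$ be the triple of multiplications by $x,y,z$.

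We first show that $\beta_{\xi_0}$ is surjective. Since the filtration is finite, it suffices to check, for each $m\ge a+b+1$, that the induced map
\[
\End_{m-1}(\gr V)\oplus\End_{m-a}(\gr V)\oplus\End_{m-b}(\gr V)\to\End_m(\gr V)
\]
is surjective. Under the trace pairing, its cokernel is dual to the space of $\eta\in\End_{-m}(\gr V)$ commuting with $x,y,z$. Such an $\eta$ kills $1$ for degree reasons. As $1$ generates $\gr V$ over $P$, we get $\eta=0$.

It follows that, near $\xi_0$, the kernels of the $\beta_\xi$ form a vector bundle of rank $\dim L^2-\dim L^3$, and $\sigma$ is a section of it. Hence the locus of commuting triples has dimension at least $\dim L^1-\dim L^2+\dim L^3$ at $\xi_0$.

A commuting triple $\xi\in L^1$ consists of nilpotent operators, and so defines a map $e_\xi\colon\OO\to V$, $p\mapsto p(\xi)1$. We have $e_\xi(f)\in V_{\ge d}$, so the condition $e_\xi(f)=0$ consists of $\dim V_{\ge d}$ equations. Let $U$ be the locus of commuting triples that satisfy these equations and the open condition that $\gr e_\xi\colon P\to\gr V$ is surjective. Then $\xi_0\in U$, and
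\[
\dim U\ge\dim L^1-\dim L^2+\dim L^3-\dim V_{\ge d}.
\]

For $\xi\in U$, we have $e_\xi(\OO_{\ge j})=V_{\ge j}$ for all $j$. Thus $\xi\mapsto\ker e_\xi$ is a morphism $U\to\Hilb^n(\OO/(f))$. If $\xi$ and $\xi'$ have the same image, the automorphism $e_\xi(p)\mapsto e_{\xi'}(p)$ of $V$ preserves the filtration, fixes $1$, and conjugates $\xi$ to $\xi'$. Since $1\notin V_{\ge1}$, evaluation at $1$ maps $E_0$ onto $V$. So the filtered automorphisms fixing $1$ form a group of dimension $\dim E_0-n$, and this bounds the dimension of the fibres. Therefore
\begin{align*}
\delta_n(f)&\ge(\dim L^1-\dim L^2+\dim L^3-\dim E_0)+(n-\dim V_{\ge d})\\
&=(-c_0+c_a+c_b-c_{a+b})+\sum_{j<d}h(j).\qedhere
\end{align*}
\end{proof}

\begin{example}\label{ex:explicit}
In both cases below, $I$ is generated by homogeneous pieces $I_j\subset P_j$, which vanish below the first degree listed.
\begin{enumerate}
\item \textbf{Quadruple points.} Let $(a,b)=(1,2)$ and $d\ge7$, for example $f=x^7+y^7+z^4$. Take $I_6\subset x^2P_4$ of dimension $8$, take $I_7\supset x^2P_5+\C f_7$ of dimension $16$, and put $I_j=P_j$ for $j\ge8$. Then $f\in I$ and
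\[
h=(1,2,4,6,9,12,8,4),\qquad q(h)=324+244-362-156=50.
\]
Hence $\delta_{46}(f)\ge50+42=2\cdot46$.

\item \textbf{Triple points.} Let $(a,b)=(1,3)$ and $d\ge9$, for example $f=x^9+y^9+z^3$. Take $I_8,I_9,I_{10}$ of dimensions $6,14,22$ with
\begin{gather*}
I_8\subset x^4P_4,\qquad x^3P_6+\C f_9\subset I_9\subset x^2P_7+\C f_9,\\
x^2P_8+P_1f_9+\C f_{10}\subset I_{10},
\end{gather*}
and put $I_j=P_j$ for $j\ge11$. This is possible because $P_4,P_6,P_7,P_8$ have dimensions $7,12,15,18$. Then $f\in I$ and
\begin{gather*}
h=(1,2,3,5,7,9,12,15,12,8,4),\\
q(h)=717+475-762-340=90.
\end{gather*}
Hence $\delta_{78}(f)\ge90+66=2\cdot78$.
\end{enumerate}
By Lemma \ref{lem:global}(ii), a normal surface with such a point has reducible $\Hilb^n$ for $n\ge46$ and $n\ge78$, respectively.
\end{example}

\subsection{Ideals with linearly decreasing Hilbert function}
We now apply Proposition \ref{prop:count} to ideals whose Hilbert function follows that of $R:=\OO/(f)$ up to some degree, and then falls linearly to zero in $N$ steps. In this subsection, implied constants depend only on $a,b,d$.

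We have $\gr R=P/(f_d)$, whose Hilbert series is
\[
\frac{1-s^d}{(1-s)(1-s^a)(1-s^b)}.
\]
Since $a$ and $b$ are coprime, all its poles other than $s=1$ are simple. Thus
\begin{equation}\label{eqn:H}
h_R(j)=\frac{dj}{ab}+O(1)\qquad(j\ge0).
\end{equation}
Let $\theta\colon\mathbb R\to[0,1]$ be the continuous function that equals $1$ on $(-\infty,0]$, is linear on $[0,N]$, and vanishes on $[N,\infty)$.

\begin{lemma}\label{lem:ideals}
For every large $n$, there are an ideal $I\subset R$ of colength $n$ and a real number $t>0$ with $n=dt^2/(2ab)+O(t)$, such that $h:=h_{R/I}$ satisfies
\[
h(j)=
\begin{cases}
h_R(j)&\text{if }j\le t,\\[0.5ex]
\dfrac{dt}{ab}\,\theta(j-t)+O(1)&\text{if }t<j<t+N+1,\\[1.5ex]
0&\text{if }j\ge t+N+1.
\end{cases}
\]
\end{lemma}

\begin{proof}
A general linear combination $u$ of $x^{ab},y^b,z^a$ is homogeneous of degree $ab$ and coprime to $f_d$. It is therefore a nonzerodivisor on $\gr R$, and the initial ideal of $u^mR$ is $u^m\gr R$. For real $t\ge1$, define
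\[
m_j:=\left\lfloor\frac{t\,\theta(j-t)}{ab}\right\rfloor,\qquad I(t):=\sum_{j>t}\bigl(u^{m_j}R\cap R_{\ge j}\bigr).
\]
The sequence $(m_j)$ is nonincreasing, so for $j>t$ we have
\[
u^{m_j}R\cap R_{\ge j}\ \subset\ I(t)\ \subset\ u^{m_j}R+R_{\ge j+1}.
\]
Hence the initial ideal of $I(t)$ agrees with $u^{m_j}\gr R$ in each degree $j>t$, and it vanishes in degrees $j\le t$. For $j>t$ we have $j-abm_j>0$, so \eqref{eqn:H} gives
\[
h_{R/I(t)}(j)=h_R(j)-h_R(j-abm_j)=\frac{dt}{ab}\,\theta(j-t)+O(1).
\]
The left side is zero for $j\ge t+N$, where $m_j=0$. In particular, $I(t)$ has colength $dt^2/(2ab)+O(t)$.

The ideals $I(t)$ decrease as $t$ grows. Put $t':=t+1/t$. The Hilbert functions of $R/I(t)$ and $R/I(t')$ can differ only for $t<j<t+N+1$. There they differ by $O(1)$, by the last formula, \eqref{eqn:H}, and the Lipschitz continuity of $\theta$.

Iterating $t\mapsto t'$ gives an unbounded sequence, so every large $n$ lies between the colengths of some $I(t)$ and $I(t')$. A composition series of $I(t)/I(t')$ provides an ideal $I$ of colength $n$ between them. Its Hilbert function lies between theirs, and so has the required form.
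\end{proof}

\begin{proposition}\label{prop:weighted}
We have $\delta_n(f)\ge\dfrac{d}{a+b}\,n-O(\sqrt n)$.
\end{proposition}

\begin{proof}
Take $h$ and $t$ as in Lemma \ref{lem:ideals}, and put $D(s):=h(s-1)-h(s)$. Writing the two factors in \eqref{eqn:q} as sums of values of $D$, we obtain
\[
q(h)=\frac12\sum_{s,s'\in\Z}\kappa(|s-s'|)\,D(s)D(s'),
\]
where
\[
\kappa(m):=\#\{(i,k)\in\Z^2\mid0\le i<a,\ 1\le k\le b,\ i+k=m\}.
\]
The function $\kappa$ is supported on $\{1,\dots,N-1\}$, and its values add up to $ab$. The involution $(i,k)\mapsto(a-1-i,\,b+1-k)$ shows that $\kappa(m)=\kappa(N-m)$. Consequently, for $|s-s'|\le N$, the number $\kappa(|s-s'|)$ depends only on $s-s'$ modulo $N$.

By Lemma \ref{lem:ideals} and \eqref{eqn:H}, the function $D$ has $O(t)$ nonzero values, and
\[
D(s)=\frac{dt}{ab}\,\epsilon(s)+O(1),\qquad\epsilon(s):=\theta(s-1-t)-\theta(s-t).
\]
Here $N\epsilon(s)$ is the length of $[s-1,s]\cap[t,t+N]$. Thus $\epsilon$ is supported on at most $N+1$ consecutive integers, and its sum over each residue class modulo $N$ is $1/N$. Grouping by residue classes, we find
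\[
\frac12\sum_{s,s'}\kappa(|s-s'|)\,\epsilon(s)\epsilon(s')=\frac12\cdot\frac{N\cdot ab}{N^2}=\frac{ab}{2N}.
\]
Therefore
\[
q(h)=\left(\frac{dt}{ab}\right)^2\frac{ab}{2N}+O(t)=\frac dN\cdot\frac{dt^2}{2ab}+O(t)=\frac dN\,n+O(\sqrt n).
\]
The result follows from Proposition \ref{prop:count}.
\end{proof}

\subsection{Reducibility and non-smoothability}

\begin{theorem}\label{thm:main}
Let $f\in\OO$ be an isolated singularity.
\begin{enumerate}
\item There is a constant $C$ such that $\delta_n(f)\ge n/\ct(f)-C\sqrt n$ for all $n\ge1$.
\item Suppose that $\ct(f)<1/2$, and let $S$ be a normal surface having a point with complete local ring $\OO/(f)$. Then $\Hilb^n(S)$ is reducible, of dimension greater than $2n$, for all large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), apply Proposition \ref{prop:weighted} with the coordinates and weights given by Theorem \ref{thm:Kawakita}. In (ii), we then have $\delta_n(f)>2n$ for large $n$, and Lemma \ref{lem:global} applies.
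\end{proof}

\begin{example}
In each row of the following table, $\ord_{a,b}f=2(a+b)+1$. So Theorem \ref{thm:main}(ii) applies to $f$, and to every isolated singularity of at least the same weighted order.
\[
\begin{array}{c|c|c|c}
\text{multiplicity}&f&(a,b)&\text{upper bound for }\ct(f)\\\hline
4&x^7+y^7+z^4&(1,2)&3/7\\
4&x^{11}+y^6+z^4&(2,3)&5/11\\
4&x^{15}+y^5+z^4&(3,4)&7/15\\
3&x^9+y^9+z^3&(1,3)&4/9\\
3&x^{15}+y^8+z^3&(2,5)&7/15\\
3&x^{21}+y^7+z^3&(3,7)&10/21
\end{array}
\]
\end{example}

A finite subscheme of $\A^3$ is \emph{smoothable} if it is a flat limit of reduced subschemes. This property depends only on the abstract scheme (see \cite{BJ}), and the smoothable subschemes of length $n$ form a family of dimension $3n$.

\begin{theorem}\label{thm:nonsmoothable}
Let $f$ be an isolated singularity with $\ct(f)<1/2$. For every large $n$, the ring $\OO/(f)$ has a quotient of length $n$ that is not smoothable. This applies, in particular, to $f=x^9+y^9+z^3$.
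\end{theorem}

\begin{proof}
Put $\OO_n:=\OO/\mk m^n$, and let $\Omega\subset\OO_n$ be the orbit of $f$ under the contact group $\Aut(\OO_n)\ltimes\OO_n^\times$. Its tangent space at $f$ is the image of the ideal $(f)+\mk m\,(f_x,f_y,f_z)$. This ideal has finite colength $\tau$, so $\Omega$ has codimension at most $\tau$ for every $n$. Consider
\[
W:=\{(g,I)\in\Omega\times\Hilb^n(\OO)\mid g\in I/\mk m^n\}.
\]
All fibres of $W\to\Omega$ have dimension $\delta_n(f)$. The fibres of $W\to\Hilb^n(\OO)$ have dimension at most $\dim\OO_n-n$. Hence the image of $W$ in $\Hilb^n(\OO)$ has dimension at least $\delta_n(f)+n-\tau$.

By Theorem \ref{thm:main}(i), this exceeds $3n$ for large $n$. So there is a pair $(g,I)\in W$ with $\OO/I$ not smoothable. Since $g\in\Omega$, the algebra $\OO/I$ is isomorphic to a quotient of $\OO/(f)$.
\end{proof}

\section{Upper bounds from rational double points}\label{sec:upper}
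To bound $\delta_n(f)$ from above, we specialise $f$ to a power of the equation of a rational double point.

\subsection{Torsion-free pullbacks and multiple surfaces}
We recall a result of Nakajima. Let $G\subset\SL_2(\C)$ be a nontrivial finite subgroup, and let $\mathbf C$ be the affine Cartan matrix of its McKay graph, in which the vertex $0$ corresponds to the trivial representation. For dimension vectors $\mathbf v,\mathbf w$, the smooth quiver variety $\mk M(\mathbf v,\mathbf w)$, when nonempty, is symplectic of dimension $2\,\mathbf v\cdot\mathbf w-\mathbf v\cdot\mathbf C\mathbf v$. The fibre $\mk L(\mathbf v,\mathbf w)$ over the origin of the affine quiver variety is Lagrangian \cite[Theorem 5.8]{Nak}. Since $\mathbf C$ is positive semidefinite, we have
\begin{equation}\label{eqn:Lagrangian}
\dim\mk L(\mathbf v,\mathbf w)\le\mathbf v\cdot\mathbf w.
\end{equation}

\begin{lemma}\label{lem:Quot}
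Let $B$ be the complete local ring of a rational double point. Then $\dim\Quot^n_B(B^{\oplus m})\le mn$.
\end{lemma}

\begin{proof}
Write $B=\Lambda^G$, where $\Lambda=\C[[u_1,u_2]]$. For a submodule $K\subset B^{\oplus m}$ of colength $n$, consider its torsion-free pullback
\[
\wt K:=\Lambda K\subset\Lambda^{\oplus m}.
\]
It is $G$-stable, and averaging over $G$ gives $\wt K^G=K$. Since $K\supset\mk m_B^nB^{\oplus m}$, the colength of $\wt K$ is bounded independently of $K$.

Let $Q(\mathbf v)$ be the scheme of $G$-stable submodules of $\Lambda^{\oplus m}$ whose quotient, as a representation of $G$, has multiplicity vector $\mathbf v$. When $v_0=n$, taking invariants defines a morphism $Q(\mathbf v)\to\Quot^n_B(B^{\oplus m})$. By the previous paragraph, the images of finitely many such morphisms cover the target.

A quotient $\Lambda^{\oplus m}\to V$ in $Q(\mathbf v)$ is determined by the commuting nilpotent operators $u_1,u_2$ on $V$ and the map $i\colon\C^m\to V^G$, whose image generates $V$. These form a stable equivariant ADHM datum $(u_1,u_2,i,j)$ with $j=0$. We thus obtain an injective morphism $Q(\mathbf v)\to\mk M(\mathbf v,\mathbf w)$, where $w_0=m$ and the other entries of $\mathbf w$ vanish. Its image lies in $\mk L(\mathbf v,\mathbf w)$, because $j=0$ and the operators are commuting and nilpotent. By \eqref{eqn:Lagrangian}, $\dim Q(\mathbf v)\le mv_0=mn$.
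\end{proof}

\begin{proposition}\label{prop:power}
Let $g\in\OO$ define a rational double point, or let $g=yz$. Then $\delta_n(g^m)\le mn$ for all $m,n\ge1$.
\end{proposition}

\begin{proof}
Since $yz\equiv yz-x^{n+1}$ modulo $\mk m^n$, we may assume that $B:=\OO/(g)$ is a rational double point. Consider the rings
\[
R_t:=\OO[[w]]/(g-tw,\ w^m)\qquad(t\in\C).
\]
For $t\ne0$ we have $R_t\cong\OO/(g^m)$, whereas $R_0=B[w]/(w^m)$ is a free $B$-module of rank $m$. Ideals of $R_0$ are $B$-submodules, so Lemmas \ref{lem:semicontinuity} and \ref{lem:Quot} give
\[
\delta_n(g^m)\le\dim\Hilb^n(R_0)\le\dim\Quot^n_B(B^{\oplus m})\le mn.\qedhere
\]
\end{proof}

\subsection{Sharpness of the lower bound}

\begin{theorem}\label{thm:sharp}
Let $a,b$ be coprime positive integers, and let $d\ge a+b$ and $e\ge2d$. Let $f$ be very general among the polynomials of ordinary degree at most $e$ with $\ord_{a,b}f\ge d$.
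\begin{enumerate}
\item We have $\delta_n(f)\le2n$ for all $n$ if and only if $d\le2(a+b)$.
\item If $d=m(a+b)$ for an integer $m$, then $\ct(f)=1/m$ and
\[
mn-O(\sqrt n)\le\delta_n(f)\le mn.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The linear system lies in $\mk m^2$ and contains $x^d,y^d,z^d$. Hence $\ord_{a,b}f=d$, and $f$ is an isolated singularity by Bertini's theorem. Put $m:=\lceil d/(a+b)\rceil$. The linear system also contains $(yz-x^{a+b})^m$. Lemma \ref{lem:semicontinuity} and Propositions \ref{prop:weighted} and \ref{prop:power} therefore give
\[
\frac d{a+b}\,n-O(\sqrt n)\le\delta_n(f)\le mn.
\]
This proves (i) and the inequalities in (ii). In (ii), we have $\ct(f)\le1/m$ by \eqref{eqn:ct}. The reverse inequality follows by comparing $\delta_n(f)\le mn$ with Theorem \ref{thm:main}(i).
\end{proof}

We next give a criterion that applies to individual singularities. A plane curve singularity is \emph{simple} if it is of type $A$, $D$, or $E$. It is of type $T_{pq}$ if it is reduced and isomorphic to
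\[
y^2z^2+t(y^p+z^q)=0,\qquad t\ne0,\quad\frac1p+\frac1q\le\frac12.
\]
Such a curve is \emph{hyperbolic} if the inequality is strict; then all $t\ne0$ give isomorphic curves, by rescaling. It is \emph{parabolic} if $\{p,q\}=\{4,4\}$ or $\{3,6\}$; then $t$ is a modulus.

\begin{theorem}\label{thm:section}
Let $f\in\mk m^2$. Suppose that, in some system of coordinates, the curve $g:=f(0,y,z)$ is simple, hyperbolic, or parabolic with very general modulus. Then $\delta_n(f)\le2n$ for all $n$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:semicontinuity}, applied to the family $f(tx,y,z)$, gives $\delta_n(f)\le\delta_n(g)$, where $g$ is regarded as an element of $\OO$.

Consider the family $g_t:=y^2z^2+tg'$. Here $g'=y^p+z^q$ if $g$ is of type $T_{pq}$, and $g'$ is the weighted homogeneous normal form of $g$ if $g$ is simple. In the simple case, $y^2z^2$ has higher weight than $g'$, so $g_t$ is simple of the same type for every $t\ne0$. Thus, in all cases, the curve $g$ is isomorphic to a very general member of the family. Lemma \ref{lem:semicontinuity} and Proposition \ref{prop:power} give $\delta_n(g)\le\delta_n((yz)^2)\le2n$.
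\end{proof}

For example, let $f$ be an isolated triple point whose tangent cone is not a triple plane. A general hyperplane section is of type $D$, so $\delta_n(f)\le2n$. Together with Theorem \ref{thm:main}, this shows that both $\dim\Hilb^n(S)=2n$ and $\dim\Hilb^n(S)>2n$ occur for large $n$ in multiplicity three.

\begin{corollary}\label{cor:suspension}
Let $f=x^r+g(y,z)$, where $r\ge21$ and $g\in(y,z)^2$ is reduced. If $g$ is parabolic, assume that its modulus is very general. Then the following are equivalent:
\begin{enumerate}
\item $\delta_n(f)\le2n$ for all $n$;
\item $\ct(f)\ge1/2$;
\item $g$ is simple or of type $T_{pq}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm:section} gives (iii)$\Rightarrow$(i), and Theorem \ref{thm:main} gives (i)$\Rightarrow$(ii). Suppose that (iii) fails. By Arnold's classification \cite[\S\S15--16]{AGV}, after a change of the coordinates $y,z$, one of the following holds.
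\begin{itemize}
\item Up to a unit, $g=z^3+\alpha(y)z+\beta(y)$ with $\ord\alpha\ge5$ and $\ord\beta\ge7$. Then $\ord_{3,7}f\ge21$, so $\ct(f)\le10/21$.
\item We have $g\in(y,z)^4$, and the quartic part of $g$ is a multiple of $z^3$, possibly zero. Then $\ord_{3,4}f\ge15$, so $\ct(f)\le7/15$.
\end{itemize}
In both cases (ii) fails.
\end{proof}

\begin{remark}
The curves in Corollary \ref{cor:suspension}(iii) are the reduced plane curve singularities of finite or tame Cohen--Macaulay representation type \cite{GK,DG}. So, for these suspensions, excess dimension appears exactly when the curve is wild.
\end{remark}

\subsection{Remarks on the proofs and comparison with \cite{GL}}
Proving reducibility by exhibiting a large family of fat points is Iarrobino's method \cite{Iar72,Iar84}. Graffeo and Lella apply it to the $2$-step ideals of \cite{GGGL}, which lie between $\mk m^{k+2}$ and $\mk m^k$. Their bound can be recovered from Proposition \ref{prop:count}: for $a=b=1$, $d\ge5$, and $h=(1,3,6,8,4)$, we have $q(h)=22$, and so $\delta_{22}(f)\ge44$.

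Proposition \ref{prop:count} is a weighted, matrix form of the estimate by tangent and obstruction spaces on a Bia{\l}ynicki-Birula stratum, whose deformation theory was developed by Jelisiejew \cite{Jel19}. For the relation between $2$-step ideals and commuting matrices, see \v{S}ivic \cite{Siv}. What allows us to go below multiplicity five is the choice of ideals with $a+b$ steps for the weights $(1,a,b)$. For these ideals, the estimate produces exactly the ratio of the order of $f$ to the discrepancy. In Lemma \ref{lem:Quot}, the passage from $B$ to the Kleinian orbifold is the one used in \cite{GNS,CGGS2}.

Theorem \ref{thm:main} resembles one half of Musta\c{t}\u{a}'s formula for the log canonical threshold in terms of dimensions of jet schemes \cite{Mus}. We do not know whether
\[
\lim_{n\to\infty}\frac{\delta_n(f)}n=\frac1{\ct(f)}
\]
holds for every isolated singularity $f$, as it does in Theorem \ref{thm:sharp}(ii). Nor do we know whether $\ct(f)\ge1/2$ implies irreducibility. If it does, then Theorem \ref{thm:main} accounts for all normal hypersurfaces with reducible Hilbert schemes of points.

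\begin{thebibliography}{99}

\bibitem{AGV} V.~I. Arnold, S.~M. Gusein-Zade, and A.~N. Varchenko, \emph{Singularities of differentiable maps, Vol.~I}, Birkh\"auser, 1985.

\bibitem{Bri} J. Brian\c{c}on, Description de $\mathrm{Hilb}^n\,\C\{x,y\}$, \emph{Invent. Math.} 41 (1977), 45--89.

\bibitem{BJ} J. Buczy\'nski and J. Jelisiejew, Finite schemes and secant varieties over arbitrary characteristic, \emph{Differential Geom. Appl.} 55 (2017), 13--67.

\bibitem{CGGS1} A. Craw, S. Gammelgaard, \'A. Gyenge, and B. Szendr\H{o}i, Punctual Hilbert schemes for Kleinian singularities as quiver varieties, \emph{Algebr. Geom.} 8 (2021), 680--704.

\bibitem{CGGS2} A. Craw, S. Gammelgaard, \'A. Gyenge, and B. Szendr\H{o}i, Quot schemes for Kleinian orbifolds, \emph{SIGMA} 17 (2021), 099.

\bibitem{DG} Yu.~A. Drozd and G.-M. Greuel, Cohen--Macaulay module type, \emph{Compositio Math.} 89 (1993), 315--338.

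\bibitem{Fog} J. Fogarty, Algebraic families on an algebraic surface, \emph{Amer. J. Math.} 90 (1968), 511--521.

\bibitem{GGGL} F. Giovenzana, L. Giovenzana, M. Graffeo, and P. Lella, New components of Hilbert schemes of points and 2-step ideals, preprint, 2025.

\bibitem{GL} M. Graffeo and P. Lella, Components of the nested Hilbert scheme of few points, arXiv:2601.16765.

\bibitem{GK} G.-M. Greuel and H. Kn\"orrer, Einfache Kurvensingularit\"aten und torsionsfreie Moduln, \emph{Math. Ann.} 270 (1985), 417--425.

\bibitem{GNS} \'A. Gyenge, A. N\'emethi, and B. Szendr\H{o}i, Euler characteristics of Hilbert schemes of points on simple surface singularities, \emph{Eur. J. Math.} 4 (2018), 439--524.

\bibitem{Iar72} A. Iarrobino, Reducibility of the families of $0$-dimensional schemes on a variety, \emph{Invent. Math.} 15 (1972), 72--77.

\bibitem{Iar84} A. Iarrobino, Compressed algebras: Artin algebras having given socle degrees and maximal length, \emph{Trans. Amer. Math. Soc.} 285 (1984), 337--378.

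\bibitem{Jel19} J. Jelisiejew, Elementary components of Hilbert schemes of points, \emph{J. Lond. Math. Soc.} 100 (2019), 249--272.

\bibitem{JelOpen} J. Jelisiejew, Open problems in deformations of Artinian algebras, Hilbert schemes and around, arXiv:2307.08777.

\bibitem{Kaw} M. Kawakita, Divisorial contractions in dimension three which contract divisors to smooth points, \emph{Invent. Math.} 145 (2001), 105--119.

\bibitem{MP} R.~M. Mir\'o-Roig and J. Pons-Llopis, Reducibility of punctual Hilbert schemes of cone varieties, \emph{Comm. Algebra} 41 (2013), 1776--1780.

\bibitem{Mus} M. Musta\c{t}\u{a}, Singularities of pairs via jet schemes, \emph{J. Amer. Math. Soc.} 15 (2002), 599--615.

\bibitem{Nak} H. Nakajima, Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras, \emph{Duke Math. J.} 76 (1994), 365--416.

\bibitem{Siv} K. \v{S}ivic, 2-step ideals and commuting matrices, arXiv:2609.24491.

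\bibitem{Ste} D.~A. Stepanov, Smooth three-dimensional canonical thresholds, \emph{Math. Notes} 90 (2011); arXiv:0912.3186.

\bibitem{Zhe} X. Zheng, The Hilbert schemes of points on surfaces with rational double point singularities, arXiv:1701.02435.

\end{thebibliography}
\end{document}
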